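\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bk}{{\bar k}}
\newcommand{\bA}{{\bar A}}
\newcommand{\Us}{U'_q(\mathfrak g)}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}

\title[Cyclicity of tensor products]
{Cyclicity of tensor products of fundamental representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Akasaka and Kashiwara that ordered
tensor products of fundamental representations of type $A^{(1)}_n$ and
$C^{(1)}_n$ are cyclic. It compares the eigenvalues of two lifts of a
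translation to the braid group. Given the known crystal bases of the
fundamental representations, the same proof applies to every affine type.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

This paper is concerned with tensor products of the fundamental
representations $V(\varpi_i)_a$ of a quantum affine algebra $\Us$.
Every irreducible finite-dimensional integrable module occurs as a
subquotient of such a product (Drinfeld, Chari--Pressley; see \cite{CP}).
Akasaka and Kashiwara \cite{AK} conjectured that the product is cyclic once
its factors are arranged according to the order of the spectral parameters
at $q=0$, and they established this for two series.

Let us write $a\le b$ when $a/b$ is regular at $q=0$, and let $u_i$ be a
non-zero vector of weight $\varpi_i$ in $V(\varpi_i)$.
The main result of \cite{AK} reads as follows.

\begin{thm}\label{main}
Let $\g$ be of type $A^{(1)}_n$ or $C^{(1)}_n$. For $i_1,\ldots,i_N\in I_0$
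and non-zero $a_1,\ldots,a_N\in\bk=\bigcup_{l>0}\mathbb C((q^{1/l}))$, set
\[
M=V(\varpi_{i_1})_{a_1}\otimes\cdots\otimes V(\varpi_{i_N})_{a_N},
\qquad u=u_{i_1}\otimes\cdots\otimes u_{i_N}.
\]
\begin{enumerate}
\item If $a_1\le\cdots\le a_N$, then $u$ generates $M$.
\item If $a_1\ge\cdots\ge a_N$, then $u$ lies in every non-zero submodule of $M$.
\end{enumerate}
\end{thm}

As explained in \cite[\S2]{AK}, it follows that the poles of the normalized
$R$-matrices decide whether $M$ is irreducible.

The proof in \cite{AK} is a multiple induction. It uses the classification
of irreducible modules, $R$-matrices, and a family of auxiliary intertwiners.
The conjecture was later proved by Varagnolo--Vasserot \cite{VV} in the
simply laced case, by means of quiver varieties, and by Kashiwara \cite{K3}
in general, by means of global bases of tensor products of affinizations.
Chari \cite{C} obtained a more general criterion in the untwisted case. She
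uses Drinfeld's generators, their coproducts, and the theory of tensor
products and Weyl modules for $A^{(1)}_1$. Frenkel--Mukhin \cite{FM} proved
the irreducibility criterion with $q$-characters.

Our proof needs none of these tools, and it treats all $N$ factors at once.
A dominant translation in the Weyl group gives two operators $X^+$ and $X^-$
on every module, corresponding to the two signs in Lusztig's symmetries.
They have the following properties.
\begin{itemize}
\item[(a)] They agree on a top weight space of any module.
\item[(b)] On a tensor product they are triangular, in opposite directions.
\item[(c)] On $V(\varpi_i)$ the eigenvalues of $X^+$ and $(X^-)^{-1}$ are
regular at $q=0$, and those of $X^+$ vanish there, except on the line of $u_i$.
\end{itemize}
By (a), a non-zero submodule of $M$ contains a vector on which $X^+$ and
$X^-$ act by the same scalar. By (b), this scalar can be computed from either
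end of the vector. If the submodule misses $u$ and $a_1\ge\cdots\ge a_N$,
then by (c) the two answers have different orders at $q=0$. This proves (2),
and (1) is proved in the same way with a linear form on a quotient.
Apart from the definitions, we use only the textbook facts on crystal bases
of finite type and on Lusztig's symmetries stated in
\S\S\ref{sec:cry}--\ref{sec:sym}.

Several ingredients come from earlier work. Reduced expressions of
translations are applied to weights of level zero in \cite{AK,K3}.
Their lifts to the braid group were used by Beck \cite{B}, and
Gautam--Toledano Laredo \cite{GT} expressed the action of these lifts on
finite-dimensional modules through Drinfeld's generators. Reading eigenvalues
off a triangular action on a tensor product is familiar from the theory of
$q$-characters \cite{FR,FM}. The braid group in \cite{C} is that of the
finite Weyl group, and it acts on the eigenvalues of the imaginary root
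vectors. We have not seen the comparison of $X^+$ with $X^-$ used for this
problem.

In \S\ref{sec:not} we collect the notations and the quoted facts.
Properties (a) and (b) are proved in \S\ref{sec:tr}.
In \S\ref{sec:red} we reduce Theorem~\ref{main} to (c), which is proved for
$A^{(1)}_n$ and $C^{(1)}_n$ in \S\ref{sec:AC}.
The appendix, which is not needed for Theorem~\ref{main}, deals with the
other affine types.

\section{Notations}\label{sec:not}

\subsection{Quantized affine algebras}
We keep the conventions of \cite{AK}. Let $\g$ be an affine Lie algebra with
simple roots $\alpha_i$ and simple coroots $h_i$ $(i\in I)$, null root
$\delta$, Weyl group $W$ and invariant form $(\,\cdot\,,\cdot\,)$.
Let $0\in I$ be the special vertex, and let $\g_0$ be the finite-dimensional
simple Lie algebra attached to $I_0=I\setminus\{0\}$.
The algebra $\Us$ is generated by $e_i,f_i$ $(i\in I)$ and its Cartan part,
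without derivation. We set $q_i=q^{(\alpha_i,\alpha_i)/2}$ and
$t_i=q_i^{h_i}$, and write $e_i^{(k)},f_i^{(k)}$ for the divided powers.
The coproduct is
\[
\Delta e_i=e_i\otimes t_i^{-1}+1\otimes e_i,\qquad
\Delta f_i=f_i\otimes1+t_i\otimes f_i,\qquad
\Delta t_i=t_i\otimes t_i.
\]

The field $\bk$ is algebraically closed. We give it the absolute value
$|a|=2^{-\operatorname{ord}_q a}$, so that $|q_i|<1$ and $a\le b$ means
$|a|\le|b|$. Set $\bA=\{a\,;\,|a|\le1\}$ and $\m=\{a\,;\,|a|<1\}$.

A \emph{module} means a finite-dimensional integrable $\Us$-module over $\bk$.
Its weights have level zero and are taken modulo $\delta$. They form a
$W$-invariant set. We use the same letter for a root and for its class
modulo $\delta$.

Fix a vertex $i_*$ such that $\alpha_{i_*}$ has coefficient $1$ in $\delta$.
For $A^{(1)}_n$ and $C^{(1)}_n$ one may take $i_*=0$.
For a module $V$ and $a\in\bk^\times$, the module $V_a$ is obtained from $V$
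by replacing $e_{i_*},f_{i_*}$ with $ae_{i_*},a^{-1}f_{i_*}$.

\subsection{Fundamental representations}
Let $\varpi_i$ $(i\in I_0)$ be the fundamental weights of level zero.
By definition, $V(\varpi_i)$ is the irreducible module, unique up to
isomorphism, with the following properties.
\begin{itemize}
\item[(F1)] All its weights lie in the convex hull of $W\varpi_i$, and
$\varpi_i$ has multiplicity one.
\item[(F2)] There are non-zero vectors $u_\mu$ of weight $\mu$
$(\mu\in W\varpi_i)$ such that $u_{s_j\mu}=f_j^{(m)}u_\mu$ and
$u_\mu=e_j^{(m)}u_{s_j\mu}$ whenever $j\in I$ and $m=\lan h_j,\mu\ran\ge0$.
\end{itemize}
The second condition normalizes the spectral parameter.
For $A^{(1)}_n$ and $C^{(1)}_n$ we shall construct these modules in
\S\ref{sec:AC}.

\subsection{Crystal bases}\label{sec:cry}
An \emph{$i$-string} is a sequence $v,f_iv,\ldots,f_i^{(m)}v$, where $v\ne0$,
$e_iv=0$ and $t_iv=q_i^mv$. The Kashiwara operators $\tilde e_i,\tilde f_i$
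move each vector of an $i$-string to its neighbours.
Crystal bases $(L,B)$ are lower crystal bases, with scalars extended to
$\bA$. Thus $L=\bigoplus_\mu L_\mu$ is an $\bA$-lattice and $B$ is a basis of
$L/\m L$. We use two facts about finite-dimensional modules over a quantized
enveloping algebra of \emph{finite type} \cite[Theorems 1--3]{K1}.
\begin{itemize}
\item[(C1)] A tensor product of crystal bases is a crystal base.
\item[(C2)] Every crystal base is a direct sum of crystal bases of
irreducible submodules. In the crystal of an irreducible module, only the
highest weight element is killed by all the $\tilde e_j$.
\end{itemize}
In particular, if $(L,B)$ is a crystal base of a $\Us$-module and $i\in I$,
then (C2) for $\mathfrak{sl}_2$ shows that $B$ lifts to a basis of $L$ which
is a union of $i$-strings.

\subsection{Lusztig's symmetries}\label{sec:sym}
For a module $V$ and $i\in I$, let $T_i^+$ and $T_i^-$ be the linear
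automorphisms of $V$ given on every $i$-string by
\begin{equation}\label{T}
T_i^\pm f_i^{(k)}v=(-1)^k\,q_i^{\pm k(m-k+1)}\,f_i^{(m-k)}v
\qquad(0\le k\le m).
\end{equation}
They map $V_\mu$ onto $V_{s_i\mu}$, commute with homomorphisms of modules,
and coincide on the kernel of $e_i$.

Our conventions turn into those of \cite{L} when Lusztig's
$E_i,F_i,\tilde K_i,v_i$ are taken to be $f_i,e_i,t_i,q_i^{-1}$.
Then $T_i^\pm$ is his $T''_{i,\mp1}$ by \cite[5.2.2]{L}.
We quote two of its properties.
\begin{itemize}
\item[(T1)] For each sign, the $T_i^\pm$ satisfy the braid relations
\cite[39.4.3]{L}. Hence their product $T_w^\pm$ along a reduced expression of
$w\in W$ depends only on $w$.
\item[(T2)] On a tensor product of two modules,
\[
T_i^-=(T_i^-\otimes T_i^-)\,\Theta_i,\qquad
\Theta_i=1+\sum_{l>0}c_{i,l}\;e_i^l\otimes f_i^l,
\]
for certain scalars $c_{i,l}$ (\cite[5.3.4]{L}; see also \cite[\S3]{T}).
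\end{itemize}
The second is an identity for $U_q(\mathfrak{sl}_2)$, which goes back to
Kirillov--Reshetikhin and Levendorskii--Soibelman. The values of the
$c_{i,l}$ will play no role.

By \eqref{T}, $T_i^+T_i^-$ acts on vectors of weight $\mu$ by the scalar
$(-q_i)^{\lan h_i,\mu\ran}$. This scalar is multiplicative in $\mu$, and
$\Theta_i$ preserves the total weight. Inverting (T2), we therefore obtain
\begin{equation}\label{Tplus}
T_i^+=\Theta_i^{-1}\,(T_i^+\otimes T_i^+).
\end{equation}
Note that $\Theta_i^{-1}$ is again a power series in $e_i\otimes f_i$ with
constant term $1$.

\section{Translations}\label{sec:tr}

Let us fix a translation $t(\xi)\in W$ with $(\xi,\alpha_j)>0$ for all
$j\in I_0$. On elements of level zero it acts by
\[
t(\xi)\mu=\mu-(\xi,\mu)\delta .
\]
We set
\[
X^\pm=T^\pm_{t(\xi)}.
\]
These operators preserve every weight space of a module.

Take a reduced expression $t(\xi)=s_{j_r}\cdots s_{j_1}$, so that
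$X^\pm=T^\pm_{j_r}\cdots T^\pm_{j_1}$. Put $y_0=1$ and
\[
y_p=s_{j_p}\cdots s_{j_1},\qquad \beta_p=y_{p-1}^{-1}\alpha_{j_p}
\qquad(1\le p\le r).
\]
The $\beta_p$ are the positive roots which $t(\xi)$ makes negative. Hence
\begin{equation}\label{pos}
(\xi,\beta_p)>0\qquad(1\le p\le r).
\end{equation}
For $j\in I_0$ the root $t(\xi)\alpha_j=\alpha_j-(\xi,\alpha_j)\delta$ is
negative, so that some reduced expression of $t(\xi)$ ends with $s_j$.
Thus (T1) gives
\begin{equation}\label{first}
X^+=T^+_{t(\xi)s_j}\,T_j^+\qquad\text{for every } j\in I_0.
\end{equation}

We call $\lambda$ a \emph{top weight} of a non-zero module if
$(\xi,\lambda)$ is maximal among the weights of that module.

\begin{lemma}\label{top}
If $\lambda$ is a top weight of $V$, then $X^+=X^-$ on $V_\lambda$.
\end{lemma}

\begin{proof}
By \eqref{pos}, $\lambda+\beta_p$ is not a weight of $V$, and hence neither is
$y_{p-1}\lambda+\alpha_{j_p}$. So $e_{j_p}$ kills $V_{y_{p-1}\lambda}$, and
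$T^+_{j_p}=T^-_{j_p}$ on this space, for every $p$.
\end{proof}

\begin{lemma}\label{twist}
Let $\mu$ be a weight of $V$. Then $(\xi,\mu)\in\Z$, and on vectors of weight
$\mu$ the operator $X^\pm$ of $V_a$ is $a^{-(\xi,\mu)}$ times that of $V$.
\end{lemma}

\begin{proof}
By \eqref{T}, passing from $V$ to $V_a$ multiplies $T^\pm_{i_*}$ by
$a^{-\lan h_{i_*},\eta\ran}$ on vectors of weight $\eta$, and leaves the
other $T_i^\pm$ unchanged. Hence $X^\pm$ is multiplied by $a^{-l}$, where $l$
is the coefficient of $\alpha_{i_*}$ in
\[
\sum_{p=1}^r\lan h_{j_p},y_{p-1}\mu\ran\,\alpha_{j_p}
=\sum_{p=1}^r(y_{p-1}\tilde\mu-y_p\tilde\mu)
=\tilde\mu-t(\xi)\tilde\mu=(\xi,\mu)\delta .
\]
Here $\tilde\mu$ is any representative of $\mu$ modulo $\delta$.
Thus $l=(\xi,\mu)$.
\end{proof}

Let $V=V_1\otimes\cdots\otimes V_N$ be a tensor product of modules.
For $d=(d_1,\ldots,d_N)\in\Z^N$, let $V[d]$ be the span of the products
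$v_1\otimes\cdots\otimes v_N$ of weight vectors such that
\[
(\xi,\wt v_1+\cdots+\wt v_\nu)=d_\nu\qquad(1\le\nu\le N).
\]
We order $\Z^N$ partially: $d'\le d$ if $d'_\nu\le d_\nu$ for all $\nu$.

\begin{lemma}\label{tri}
We have
\begin{align*}
(X^+-X^+\otimes\cdots\otimes X^+)\,V[d]&\subset\bigoplus_{d'<d}V[d'],\\
(X^--X^-\otimes\cdots\otimes X^-)\,V[d]&\subset\bigoplus_{d'>d}V[d'].
\end{align*}
\end{lemma}

\begin{proof}
First let $N=2$. By (T2) and \eqref{Tplus},
\[
(T_i^\pm-T_i^\pm\otimes T_i^\pm)\bigl((V_1)_\eta\otimes V_2\bigr)
\subset\bigoplus_{l>0}(V_1)_{s_i(\eta\mp l\alpha_i)}\otimes V_2 .
\]
For $i=j_p$ and $\eta=y_{p-1}\mu$ we have
$s_i(\eta\mp l\alpha_i)=y_p(\mu\mp l\beta_p)$.
Now multiply out $T^\pm_{j_r}\cdots T^\pm_{j_1}$. Each term other than
$X^\pm\otimes X^\pm$ changes the weight of the first factor by
$\mp\sum_pl_p\beta_p$, where the $l_p\ge0$ are not all zero.
The total weight is unchanged, so \eqref{pos} gives the assertion.

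For general $N$, apply this to
$(V_1\otimes\cdots\otimes V_\nu)\otimes(V_{\nu+1}\otimes\cdots\otimes V_N)$.
It shows that $X^+$ increases no $d_\nu$ and that $X^-$ decreases no $d_\nu$.
It also shows that the part of $X^\pm$ which preserves $d_{N-1}$ is
$X^\pm\otimes X^\pm$ on $(V_1\otimes\cdots\otimes V_{N-1})\otimes V_N$.
By induction, the part which preserves $d$ is
$X^\pm\otimes\cdots\otimes X^\pm$.
\end{proof}

\section{Reduction of the theorem}\label{sec:red}

We now deduce Theorem \ref{main} from a statement about a single fundamental
representation. The deduction does not depend on the type of $\g$.

\begin{prop}\label{key}
Let $c^+$ and $c^-$ be eigenvalues of $X^+$ and $X^-$, respectively, on a
weight space $V(\varpi_i)_\mu$. Then $|c^+|\le1\le|c^-|$.
If $\mu\ne\varpi_i$, then $|c^+|<1$.
\end{prop}

Let $M$ and $u$ be as in Theorem \ref{main}, and set
$\lambda_0=\sum_\nu\varpi_{i_\nu}$. By (F1) we have $M_{\lambda_0}=\bk u$.
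Let $D^\pm$ be the endomorphism $X^\pm\otimes\cdots\otimes X^\pm$ of the
vector space $M$ formed with the operators of the \emph{untwisted} modules
$V(\varpi_{i_\nu})$. It preserves each $M_\lambda[d]=M_\lambda\cap M[d]$.
Set
\[
a(d)=a_1^{d_1}a_2^{d_2-d_1}\cdots a_N^{d_N-d_{N-1}} .
\]
By Lemmas \ref{twist} and \ref{tri}, for $x\in M_\lambda[d]$ we have
\begin{equation}\label{diag}
\begin{aligned}
X^+x&\equiv a(d)^{-1}D^+x\quad\text{modulo }\textstyle\bigoplus_{d'<d}M_\lambda[d'],\\
X^-x&\equiv a(d)^{-1}D^-x\quad\text{modulo }\textstyle\bigoplus_{d'>d}M_\lambda[d'].
\end{aligned}
\end{equation}
Two degrees $d,d'$ occurring in the same $M_\lambda$ satisfy $d_N=d'_N$, and hence
\begin{equation}\label{abel}
\frac{a(d)}{a(d')}=\prod_{\nu=1}^{N-1}
\Bigl(\frac{a_\nu}{a_{\nu+1}}\Bigr)^{d_\nu-d'_\nu}.
\end{equation}
Finally, the eigenvalues of a tensor product of operators are products of
eigenvalues of the factors. So Proposition \ref{key} gives
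\begin{equation}\label{est}
|\gamma^+|<1\le|\gamma^-|\qquad
\text{if $\gamma^\pm$ is an eigenvalue of $D^\pm$ on $M_\lambda$ and
$\lambda\ne\lambda_0$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} (2)]
Suppose that a non-zero submodule $M'$ does not contain $u$.
Let $\lambda$ be a top weight of $M'$. Then $\lambda\ne\lambda_0$.
Since $\bk$ is algebraically closed, Lemma \ref{top} provides a non-zero
$x\in M'_\lambda$ and $c\in\bk$ with
\[
X^+x=X^-x=cx .
\]
Write $x=\sum_d x_d$ with $x_d\in M_\lambda[d]$. Among the degrees of the
non-zero components, choose a maximal one $d$, and then a minimal one $d'$
with $d'\le d$. By \eqref{diag},
\[
D^+x_d=c\,a(d)\,x_d,\qquad D^-x_{d'}=c\,a(d')\,x_{d'} .
\]
Hence \eqref{est} gives $|c\,a(d)|<1\le|c\,a(d')|$. On the other hand,
$|a_1|\ge\cdots\ge|a_N|$ and \eqref{abel} give $|a(d)|\ge|a(d')|$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
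Suppose that $M''=M/\Us u$ is not zero, and let $\lambda$ be a top weight of
$M''$. Then $\lambda\ne\lambda_0$. By Lemma \ref{top}, $X^+=X^-$ on
$M''_\lambda$. Pulling back an eigenvector of the transpose, we obtain a
non-zero linear form $\varphi$ on $M_\lambda$ and $c\in\bk$ with
\[
\varphi\circ X^+=\varphi\circ X^-=c\,\varphi .
\]
Let $\varphi_d$ be its restriction to $M_\lambda[d]$. Among the degrees of
the non-zero restrictions, choose a maximal one $d$ and a minimal one
$d'\le d$. By \eqref{diag},
\[
\varphi_{d'}\circ D^+=c\,a(d')\,\varphi_{d'},\qquad
\varphi_d\circ D^-=c\,a(d)\,\varphi_d .
\]
Hence $|c\,a(d')|<1\le|c\,a(d)|$ by \eqref{est}. This is impossible, because
$|a_1|\le\cdots\le|a_N|$ and \eqref{abel} give $|a(d)|\le|a(d')|$.
\end{proof}

\begin{rem}
For $A^{(1)}_1$ take $t(\xi)=s_0s_1$. On $V(\varpi_1)$ we have
$X^\pm u_1=u_1$ and $X^\pm f_1u_1=q^{\pm2}f_1u_1$. For an invariant vector in
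$V(\varpi_1)_{a_1}\otimes V(\varpi_1)_{a_2}$, the two computations of $c$ give
$q^2a_2/a_1$ and $q^{-2}a_1/a_2$. Since $c=1$ here, we recover the familiar
value $a_1/a_2=q^2$.
\end{rem}

\section{Proof of Proposition \ref{key} for $A^{(1)}_n$ and $C^{(1)}_n$}
\label{sec:AC}

Let $(L,B)$ be a crystal base of a module, and let $j\in I$. Lift $B$ to a
basis of $L$ made of $j$-strings. The exponent $k(m-k+1)$ in \eqref{T} is
zero for $k=0$ and positive for $1\le k\le m$. Hence
\begin{equation}\label{latt}
T_j^+L\subset L,\qquad (T_j^-)^{-1}L\subset L,
\end{equation}
and the action of $T_j^+$ on $L/\m L$ is given, for $b\in B$, by
\begin{equation}\label{Tb}
T_j^+b=
\begin{cases}
\tilde f_j^{\lan h_j,\wt b\ran}b&\text{if $\tilde e_jb=0$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}\label{crit}
Proposition \ref{key} holds for $V(\varpi_i)$ if this module has a crystal
base and is irreducible over $U_q(\g_0)$.
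\end{lemma}

\begin{proof}
By \eqref{latt}, $X^+$ and $(X^-)^{-1}$ preserve $L$. An eigenvector can be
rescaled to lie in $L\setminus\m L$, so $|c^+|\le1\le|c^-|$.
Let $b\in B$ have weight $\mu\ne\varpi_i$. By (C2) there is $j\in I_0$ with
$\tilde e_jb\ne0$. Then $X^+b=0$ by \eqref{first} and \eqref{Tb}.
Thus $X^+L_\mu\subset\m L_\mu$, and $|c^+|<1$.
\end{proof}

It remains to check the two hypotheses. They are well known for the types in
question, but we shall verify them on explicit models.
Let $\Omega_k$ be the vector space whose basis consists of the $k$-element
subsets $J$ of $\{1,\ldots,n\}$. For $1\le i<n$, let $f_iJ$ be obtained from
$J$ by replacing $i$ with $i+1$ if $i\in J$ and $i+1\notin J$, and let
$f_iJ=0$ otherwise. Define $e_i$ in the same way with $i$ and $i+1$
exchanged. This is the usual $k$-th exterior power representation of the
quantized $\mathfrak{sl}_n$. The subsets, being a union of $i$-strings for
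every $i$, give a crystal base.

\subsection{$A^{(1)}_{n-1}$ case}
Let $1\le k<n$. Reading the letters modulo $n$, we define $e_0$ and $f_0$ by
the same rule. This is the standard action of $\Us$ on $\Omega_k$
(cf.\ \cite{H}). Its weights form the single orbit $W\varpi_k$, each with
multiplicity one. Hence $\Omega_k$ is irreducible over $U_q(\g_0)$ and
satisfies (F1). The subsets satisfy (F2) and give a crystal base.
Therefore $\Omega_k=V(\varpi_k)$, and Lemma \ref{crit} applies.

\subsection{$C^{(1)}_n$ case}
Let $n\ge2$. Modulo $\delta$ we have
\[
\alpha_0=-2\eps_1,\qquad\alpha_i=\eps_i-\eps_{i+1}\ \ (1\le i<n),\qquad
\alpha_n=2\eps_n,
\]
and $\varpi_k=\eps_1+\cdots+\eps_k$. On $\mu=\sum_lm_l\eps_l$ the coroots
$h_0,h_i,h_n$ take the values $-m_1$, $m_i-m_{i+1}$, $m_n$.
We use the known device of realizing type $C$ on the tensor square of an
exterior algebra (cf.\ \cite{Kw}).

Fix $1\le k\le n$ and set
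\[
H=\bigoplus_{l=0}^k\Omega_{l+n-k}\otimes\Omega_l .
\]
Give $J\otimes K$ the weight $\sum_lm_l\eps_l$, where $m_l$ is $1$, $0$ or
$-1$ according as $l$ lies in both, one or none of the sets $J,K$.
For $1\le i<n$, let $e_i$ and $f_i$ act through the coproduct.
Let $e_n$ add the letter $n$ to both sets, and let $f_n$ remove it from both.
Let $f_0$ add the letter $1$ to both sets, and let $e_0$ remove it from both.
The result is zero whenever the operation is impossible.

\begin{lemma}
These operators make $H$ a $\Us$-module, and the vectors $J\otimes K$ give a
crystal base $(L_H,B_H)$.
\end{lemma}

\begin{proof}
The operators shift weights correctly, and the relations among the vertices
$1,\ldots,n-1$ hold by construction. Let $i\in\{0,n\}$. On vectors of weight
$\mu$, the commutator $[e_i,f_i]$ acts by $\lan h_i,\mu\ran\in\{0,\pm1\}$, as
required. If $j\ne i$ is not adjacent to $i$, then $e_i,f_i$ commute with
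$e_j,f_j$, since they involve different letters. If $j$ is adjacent to $i$,
then each monomial in $[e_i,f_j]$, in $[e_j,f_i]$ and in the Serre relations
has weight
\[
\pm(\alpha_i-\alpha_j),\qquad\pm(2\alpha_i+\alpha_j)\qquad\text{or}\qquad
\pm(\alpha_i+3\alpha_j).
\]
Each of these has a coordinate $\pm3$, so the monomial acts by zero.

The axioms of a crystal base hold for $1\le i<n$ by (C1). They hold for
$i=0,n$ because the basis is a union of $i$-strings.
\end{proof}

A weight $\mu=\sum_lm_l\eps_l\in W\varpi_k$ has exactly $n-k$ zero
coordinates, so we may set
\[
u_\mu=\{l\,;\,m_l\ge0\}\otimes\{l\,;\,m_l>0\}\in H .
\]
This vector spans $H_\mu$, because $\sharp J-\sharp K=n-k$ forces every $l$
with $m_l=0$ to lie in $J$. If $m=\lan h_i,\mu\ran\ge0$, then
\begin{equation}\label{ext}
e_iu_\mu=0,\qquad f_i^{(m)}u_\mu=u_{s_i\mu}.
\end{equation}
This is immediate from the definitions when $m\le1$. When $m=2$, we have
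$1\le i<n$, and both factors of $u_\mu=J\otimes K$ contain $i$ but not $i+1$.
Then $e_iu_\mu=0$ and
$f_i^2(J\otimes K)=(q_i+q_i^{-1})\,f_iJ\otimes f_iK$, which gives \eqref{ext}.
By the representation theory of $U_q(\mathfrak{sl}_2)$, \eqref{ext} also
implies $e_i^{(m)}u_{s_i\mu}=u_\mu$.

Set $V=U_q(\g_0)u_{\varpi_k}$. By \eqref{ext}, it is the irreducible
$U_q(\g_0)$-module with highest weight $\varpi_k$, and it contains all the
$u_\mu$. It is generated from $u_{\varpi_k}$ by the $f_j$ $(j\in I_0)$.
These commute with $e_0$, and $e_0u_{\varpi_k}=u_{s_0\varpi_k}\in V$.
Hence $e_0V\subset V$. The same argument with the lowest weight vector
$u_{-\varpi_k}$ and the $e_j$ gives $f_0V\subset V$.
Thus $V$ is an irreducible $\Us$-module satisfying (F1) and (F2), that is,
$V=V(\varpi_k)$.

Now decompose $(L_H,B_H)$ over $U_q(\g_0)$ by (C2). The line $H_{\varpi_k}$
lies in one of the irreducible summands, which must be $V$. Therefore, if
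$L=L_H\cap V$, the set $B=B_H\cap(L/\m L)$ is a basis of $L/\m L$.
Since $V$ is a $\Us$-submodule, $L$ and $B\cup\{0\}$ are stable under
$\tilde e_i$ and $\tilde f_i$ for all $i\in I$. So $(L,B)$ is a crystal base
of $V(\varpi_k)$, and Lemma \ref{crit} applies.

The proof of Theorem \ref{main} is now complete.

\appendix
\section{Other affine types}

Let $\g$ be any affine Lie algebra. We shall prove Proposition \ref{key} for
$\g$. By \S\ref{sec:red}, this gives the whole conjecture of \cite{AK}, which
was first proved in \cite{K3}.

Here we need two further results. By \cite{K2}, $W$ acts on the crystal $B$
of any module with a crystal base, in such a way that $S_{s_j}$ reverses each
$j$-string. An element $b$ is \emph{extremal} if $S_wb$ is an end of its
$j$-string for all $w\in W$ and $j\in I$. By \cite[Theorem 5.17]{K3},
$V(\varpi_i)$ has a crystal base $(L,B)$ in which every extremal element has
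its weight in $W\varpi_i$. The latter is a substantial theorem, but it
concerns a single fundamental representation and precedes the treatment of
cyclicity in \cite{K3}.

The inequalities $|c^+|\le1\le|c^-|$ follow from \eqref{latt} as before.
It remains to show that $X^+$ is nilpotent on $L_\mu/\m L_\mu$ for
$\mu\ne\varpi_i$. In other words, we must show that every element of
\[
Y=\{b\in B\,;\,(X^+)^mb\ne0\text{ for all }m>0\}
\]
has weight $\varpi_i$. By \eqref{first} and \eqref{Tb}, such an element is
killed by $\tilde e_j$ for all $j\in I_0$, so its weight is dominant.
Hence the following lemma suffices.

\begin{lemma}
Every $b\in Y$ is extremal.
\end{lemma}

\begin{proof}
Write $\tau=t(\xi)$. By \eqref{Tb}, $T_y^+b$ is either $S_yb$ or $0$, for any
$y\in W$. Hence $S_\tau$ maps the finite set $Y$ into itself, and so permutes it.

Let $R(y)$ be the set of positive roots which $y$ makes negative. Call $y$
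\emph{positive} if $(\xi,\beta)>0$ for all $\beta\in R(y)$. In that case
$R(y)\subset R(\tau^m)$ for large $m$, so that
$l(\tau^m)=l(\tau^my^{-1})+l(y)$, where $l$ is the length function.
As $l(\tau^m)=m\,l(\tau)$, the operator $T_y^+$ is then a right factor of
$(X^+)^m$, and it kills no element of $Y$.

For any $w\in W$, the element $w\tau^m$ is positive when $m$ is large.
Indeed, $\xi$ is orthogonal to no real root. If $\beta$ is a positive real
root with $(\xi,\beta)<0$, then $\tau^m\beta$ is a positive root of height
greater than $m$, and so it lies outside the finite set $R(w)$.

Now let $w\in W$ and $j\in I$. Choose $m$ such that $w\tau^m$ and
$s_jw\tau^m$ are both positive, and let $y$ be the shorter of the two.
Put $b'=S_\tau^{-m}b\in Y$. Then $T_j^+S_yb'=T^+_{s_jy}b'\ne0$, so
$\tilde e_jS_yb'=0$ by \eqref{Tb}. Thus $S_yb'$ and $S_{s_jy}b'$ are the ends
of a $j$-string, and one of them is $S_wb$.
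\end{proof}

\end{document}
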